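\documentclass{amsart}
\usepackage{mathptmx,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calD{\mathcal{D}}
\def\Lotimes{\otimes^{\mathbf{L}}}
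\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\bar{\overline}
\def\to{\longrightarrow}

\begin{document}
\title[Sharp vanishing theorems for determinantal ideals]{Sharp vanishing theorems for local cohomology\\ supported at determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be an $m\times n$ matrix over a commutative Noetherian ring $A$, and write $I_t(M)$ for the ideal of its size $t$ minors. Lyubeznik, Singh, and Walther \cite[Theorem~1.1]{LSW} showed that, apart from the case $t=m=n$, the module $H^{mn-t^2+1}_{I_t(M)}(A)$ is zero as soon as $\dim A<mn$. For $2\times3$ matrices over $\QQ$-algebras, this goes back to Huneke, Katz, and Marley \cite[Corollary~6.5]{HKM}. The theorem removes one local cohomology module, namely the highest one of the generic matrix, and it says no more when $\dim A$ is far below $mn$. One would like to know exactly which modules are forced to vanish by a given bound on the dimension. We determine this for all sizes and all dimensions:

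\begin{theorem}
\label{thm:main}
Let $M$ be an $m\times n$ matrix over a commutative Noetherian ring $A$, and let $\fraka=I_t(M)$, where $1\le t\le\min\{m,n\}$. For an integer $d\ge0$, set
\[
\phi(d)\ =\ \max_{0\le s<t}\Big\{\min\{d,\ (m-s)(n-s)\}-(t-s)^2+1\Big\}\,.
\]
\begin{enumerate}[\quad\rm(1)]
\item If $\dim A\le d$, then $H^k_\fraka(A)=0$ for each $k>\phi(d)$.
\item Suppose that $(A,\frakm)$ is a local ring of dimension $d$ containing $\QQ$, that $M$ has entries in $\frakm$, and that
\[
\height I_{s+1}(M)\ =\ \min\{d,\ (m-s)(n-s)\}\qquad\text{ for }\ 0\le s<t\,.
\]
Then $H^{\phi(d)}_\fraka(A)\neq0$.
\end{enumerate}
\end{theorem}

A matrix of general linear forms in $d$ variables over $\QQ$ satisfies the hypotheses of (2) at the origin, so the bound in (1) cannot be lowered for any choice of $m,n,t,d$. The theorem of \cite{LSW} corresponds to the inequality $\phi(mn-1)<mn-t^2+1$. At the other end of the range, set $h=(m-t+1)(n-t+1)$, the height in the generic case. Then (1) gives
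\[
\dim A\le h+3\qquad\Longrightarrow\qquad H^k_\fraka(A)=0\ \text{ for each }\ k>h\,.
\]
The result of \cite{HKM} is the case $h=2$. For a homogeneous ideal $\fraka$ of height $h$ in a polynomial ring of dimension $h+3$, the implication also follows from Varbaro's theorem~\cite{Varbaro}; here, there is no hypothesis on the singularities of $A$ or on the height of $\fraka$.

To illustrate the intermediate range, take the size $3$ minors of a $5\times5$ matrix. The table compares $\phi(d)$ with the bound on cohomological dimension that comes from \cite{LSW} together with Grothendieck's vanishing theorem.
\[
\begin{array}{r|cccccccc}
d&9&12&14&16&21&22&24&25\\ \hline
\text{earlier bound}&9&12&14&16&16&16&16&17\\
\phi(d)&9&9&11&13&13&14&16&17
\end{array}
\]

The upper bound comes from a theorem about arbitrary ideals. For a module $L$, let $\codim L$ denote the least height of a prime in its support, with $\codim 0=\infty$, and let $\cd$ denote cohomological dimension.

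\begin{theorem}
\label{thm:criterion}
Let $I$ be an ideal of $R=\ZZ[x_1,\dots,x_n]$, and let $d\ge0$ and $k$ be integers. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\cd_A(IA)<k$ for each Noetherian $R$-algebra $A$ with $\dim A\le d$.
\item $\cd_A(IA)<k$ for each regular local ring $A$, with $\dim A\le d$, that is a quotient of a localization of $R$.
\item $\codim H^k_I(R)>d$ and, for each prime field $\FF$ and each $q\ge k$, one has
\[
\codim_{R\otimes\FF}H^q_I(R\otimes_\ZZ\FF)\ >\ d+q-k\,.
\]
\end{enumerate}
\end{theorem}

Thus the worst behavior of a system of equations, over all rings of a given dimension, can be read off from supports of local cohomology modules of polynomial rings.

The method of \cite{LSW} is to identify the highest local cohomology module in the generic case, and to specialize using right exactness of the tensor product. Jeffries, Pandey, Singh, and Walther~\cite{JPSW} have used it to prove vanishing theorems of the same shape for nullcones. Below the highest index, right exactness is not enough, and one has to control higher $\Tor$ modules. We do this with Lyubeznik's bound on the injective dimension of $\calD$-modules \cite{Lyubeznik:Invent,Lyubeznik:injective}, which for local cohomology in prime characteristic is due to Huneke and Sharp~\cite{HS}. The only determinantal input for Theorem~\ref{thm:main}(1), besides the generic heights, is Bruns's bound on arithmetic rank~\cite{Bruns}; in particular, we obtain a proof of \cite[Theorem~1.1]{LSW} that needs no analysis of integer torsion. Part (2) relies on the Lyubeznik numbers of determinantal rings, computed by L\H{o}rincz and Raicu~\cite{LR}.

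Section~\ref{sec:tor} contains the vanishing of $\Tor$, and Section~\ref{sec:base} the proof of Theorem~\ref{thm:criterion}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:vanishing} and~\ref{sec:sharp}. The latter also expresses $H^k_\fraka(A)$, for $k$ in a range of indices, in terms of local cohomology supported at the entries of~$M$. Sections~\ref{sec:alt} and~\ref{sec:sym} give the sharp bounds for Pfaffians and for minors of symmetric matrices, including the minors of even size that are excluded from the vanishing theorem in~\cite{LSW}. Section~\ref{sec:ara} poses a question on arithmetic rank.

Apart from rings of differential operators, all rings are commutative and Noetherian. We write $\kappa(\frakp)$ for the residue field at a prime $\frakp$, and $A_\QQ$ for $A\otimes_\ZZ\QQ$.

\section{$\calD$-modules and the vanishing of Tor}
\label{sec:tor}

Let $R=\Lambda[x_1,\dots,x_n]$, where $\Lambda$ is a field or $\ZZ$. The ring $\calD=\calD_\Lambda(R)$ of $\Lambda$-linear differential operators has an $R$-basis consisting of the products of the operators $\frac{1}{j!}\partial^j/\partial x_i^j$, one for each variable. Its formation therefore commutes with field extensions and with reduction modulo a prime integer. A localization of a $\calD$-module is again a $\calD$-module, and the maps in a \v Cech complex are $\calD$-linear. Hence the local cohomology modules of a $\calD$-module, and in particular those of $R$, are $\calD$-modules.

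We use the following fact from \cite[Lemma~(c), page~208]{Lyubeznik:injective}. For torsion modules it is immaterial whether one works with polynomials or with power series.

\begin{lemma}
\label{lem:torsion}
Let $R=\FF[x_1,\dots,x_n]$, for $\FF$ a field, and let $\frakn=(x_1,\dots,x_n)$. Each $\frakn$-torsion $\calD$-module is a direct sum of copies of $H^n_\frakn(R)$, and so is an injective $R$-module.
\end{lemma}

The next lemma is Lyubeznik's bound on injective dimension, restated in terms of $\Tor$. We include the argument.

\begin{lemma}
\label{lem:fibers}
Let $R=\FF[x_1,\dots,x_n]$, for $\FF$ a field, and let $L$ be a $\calD$-module. Then
\[
\Tor_i^R(L,\kappa(\frakp))=0\qquad\text{ for each prime }\frakp\text{ and each }i<\codim L\,.
\]
\end{lemma}

\begin{proof}
Set $R'=\kappa(\frakp)[x_1,\dots,x_n]$ and $L'=L\otimes_RR'$, which is a $\calD$-module over $R'$. The map $R\to\kappa(\frakp)$ extends to a $\kappa(\frakp)$-algebra map $R'\to\kappa(\frakp)$, whose kernel has the form $\frakn=(x_1-a_1,\dots,x_n-a_n)$. Since $R'$ is flat over $R$, one has
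\[
\Tor_i^R(L,\kappa(\frakp))\ \cong\ \Tor_i^{R'}(L',R'/\frakn)\,,
\]
and going-down gives $\codim L'\ge\codim L$. After replacing $R$ by $R'$ and translating the variables, we may thus assume that $\frakp=\frakn=(x_1,\dots,x_n)$.

The modules $H^j_\frakn(L)$ are injective by Lemma~\ref{lem:torsion}, so the spectral sequence
\[
\Ext^a_R(R/\frakn,H^j_\frakn(L))\ \Longrightarrow\ \Ext^{a+j}_R(R/\frakn,L)
\]
degenerates. With the self-duality of the Koszul complex, this yields
\[
\Tor_i^R(L,R/\frakn)\ \cong\ \Ext^{n-i}_R(R/\frakn,L)\ \cong\ \Hom_R(R/\frakn,H^{n-i}_\frakn(L))\,.
\]
The module $L$ is a directed union of finitely generated modules of dimension at most $n-\codim L$. Hence $H^{n-i}_\frakn(L)=0$ for $i<\codim L$.
\end{proof}

To pass from residue fields to arbitrary rings, we use a familiar induction on dimension.

\begin{lemma}
\label{lem:devissage}
Let $R\to A$ be a ring homomorphism, where $\dim A\le d$. Let $L$ be an $R$-module and $w$ an integer such that $\Tor_i^R(L,\kappa(\frakp))=0$ for each prime $\frakp$ of $R$ and each $i<w$. Then $\Tor_i^R(L,A)=0$ for each $i<w-d$.
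\end{lemma}

\begin{proof}
We prove that $\Tor_i^R(L,N)=0$ for $i<w-e$, whenever $N$ is a finitely generated $A$-module of dimension at most $e$. The induction on $e$ starts at $e=-1$, where $N=0$.

Let $e\ge0$. Using a prime filtration, assume that $N=A/\frakq$ for a prime $\frakq$. Set $T=\kappa(\frakq)/N$, and consider the exact sequence
\[
\Tor_{i+1}^R(L,T)\to\Tor_i^R(L,N)\to\Tor_i^R(L,\kappa(\frakq))\,.
\]
The term on the right is zero for $i<w$, since $\kappa(\frakq)$ is a vector space over the residue field of the contraction of $\frakq$ to $R$. Each finitely generated $A$-submodule of $T$ is killed by a nonzero element of $A/\frakq$, so it has dimension at most $e-1$. As $\Tor$ commutes with direct limits, the term on the left is zero for $i+1<w-(e-1)$, i.e., for $i<w-e$.
\end{proof}

Together, the two lemmas give:

\begin{theorem}
\label{thm:tor}
Let $R$ be a polynomial ring over a field, $L$ a $\calD$-module, and $A$ an $R$-algebra with $\dim A\le d$. Then $\Tor_i^R(L,A)=0$ for each $i<\codim L-d$.
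\end{theorem}

The $\calD$-module structure is essential, as one sees by taking $L=A=R/\frakn$.

\section{Cohomological dimension under base change}
\label{sec:base}

Recall that $\cd_R(I)=\sup\{k\mid H^k_I(R)\neq0\}$, which is $-\infty$ for the unit ideal. This number depends only on the radical of $I$, and it is at least $\height I$ when $I$ is proper. Moreover, $\cd_A(IA)\le\cd_R(I)$ for each $R$-algebra $A$; see \cite[Lecture~9]{24hours}.

Let $K$ be the \v Cech complex on a generating set of $I$. It is a bounded complex of flat $R$-modules, and $K\otimes_RA$ computes $H^\bullet_{IA}(A)$. One thus has a spectral sequence
\begin{equation}
\label{eq:ss}
\Tor_i^R(H^q_I(R),A)\ \Longrightarrow\ H^{q-i}_{IA}(A)\,,
\end{equation}
whose differential on page $r\ge2$ goes from position $(i,q)$ to position $(i-r,q-r+1)$. We call $q-i$ the total degree.

For an integer $c$, let $\tau_{>c}K$ be the truncation of $K$ that retains the cohomology in degrees greater than $c$. The complex $(\tau_{\le c}K)\Lotimes_RA$ has no cohomology above degree $c$, so
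\begin{equation}
\label{eq:trunc}
H^k_{IA}(A)\ \cong\ H^k\big((\tau_{>c}K)\Lotimes_RA\big)\qquad\text{ for each }\ k>c\,.
\end{equation}

We first treat the case of a ground field.

\begin{theorem}
\label{thm:field}
Let $I$ be a proper ideal of a polynomial ring $R$ over a field. For $d\ge0$, set
\[
b_I(d)\ =\ \max_{\frakp\supseteq I}\Big\{\cd_{R_\frakp}(IR_\frakp)-\max\{0,\ \height\frakp-d\}\Big\}\,.
\]
Then $\cd_A(IA)\le b_I(d)$ for each $R$-algebra $A$ with $\dim A\le d$. Equality holds for some regular local ring $A$, with $\dim A\le d$, that is a quotient of a localization of $R$.
\end{theorem}

\begin{proof}
The inequality $b_I(d)<k$ says that $q-\max\{0,\height\frakp-d\}<k$ for each $q$ and each $\frakp\in\Supp H^q_I(R)$. This is automatic for $q<k$, so
\begin{equation}
\label{eq:b}
b_I(d)<k\quad\Longleftrightarrow\quad\codim H^q_I(R)>d+q-k\ \text{ for each }\ q\ge k\,.
\end{equation}
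Set $b=b_I(d)$, and suppose that $i\ge0$ and $q-i>b$. Applying \eqref{eq:b} with $k=q-i$ gives $i<\codim H^q_I(R)-d$. By Theorem~\ref{thm:tor}, it follows that
\begin{equation}
\label{eq:E2}
\Tor_i^R(H^q_I(R),A)=0\qquad\text{ whenever }\ q-i>b\ \text{ and }\ \dim A\le d\,.
\end{equation}
The upper bound now follows from \eqref{eq:ss}.

Choose $\frakp$ at which the maximum is attained. Set $q=\cd_{R_\frakp}(IR_\frakp)$ and $r=\max\{0,\height\frakp-d\}$, so that $b=q-r$. If $r=0$, take $A=R_\frakp$. Suppose $r>0$. Then $\frakp$ is minimal in the support of $H^q_I(R)$, since a smaller prime in that support would give a value larger than $b$. Let $y_1,\dots,y_r$ be part of a regular system of parameters for $R_\frakp$, and set $A=R_\frakp/(y_1,\dots,y_r)$, which is regular of dimension $d$. The Koszul complex on the $y_j$ is a flat resolution of $A$ over $R$. Hence $\Tor_i^R(-,A)=0$ for $i>r$, and
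\[
\Tor_r^R(H^q_I(R),A)\ \cong\ \{\eta\in H^q_I(R)_\frakp\mid y_1\eta=\dots=y_r\eta=0\}\,.
\]
This is nonzero because $H^q_I(R)_\frakp$ is nonzero and $\frakp$-torsion. In \eqref{eq:ss}, the differentials that enter position $(r,q)$ start at positions with $i>r$, and those that leave it end in total degree $b+1$. The latter vanish by \eqref{eq:E2}, so the term survives, and $H^b_{IA}(A)\neq0$.
\end{proof}

Over the integers, we regard the kernel and cokernel of multiplication by $p$ on local cohomology as $\calD$-modules in characteristic $p$. This device is taken from \cite{BBLSZ} and \cite[Section~2]{LSW}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
It is clear that (1) implies (2). Assume (2). Taking $A=R_\frakp$, for the primes $\frakp$ of height at most $d$, shows that $\codim H^k_I(R)>d$. Let $\FF$ be a prime field. If $I(R\otimes\FF)$ is the unit ideal, there is nothing to check. Otherwise, the regular local ring that Theorem~\ref{thm:field} provides for this ideal is a quotient of a localization of $R$. Thus $b_{I(R\otimes\FF)}(d)<k$, and \eqref{eq:b} gives the rest of (3).

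Assume (3). Fix $q\ge k$, and set $L=H^q_I(R)$ and $w=d+q-k+1$. We claim that
\begin{equation}
\label{eq:claim}
\Tor_i^R(L,\kappa(\frakp))=0\qquad\text{ for each prime }\frakp\text{ of }R\text{ and each }i<w\,.
\end{equation}
Granting this, Lemma~\ref{lem:devissage} gives $\Tor_i^R(L,A)=0$ for $i\le q-k$. As $q\ge k$ is arbitrary, all terms of \eqref{eq:ss} of total degree at least $k$ vanish, which proves (1).

If $\frakp\cap\ZZ=0$, then \eqref{eq:claim} follows from Lemma~\ref{lem:fibers} applied to $H^q_I(R_\QQ)$, which has codimension at least $w$. Suppose that $\frakp$ contains a prime integer $p$. Set $\bar R=R/pR$, and let $L[p]$ be the kernel of multiplication by $p$ on $L$. The only possibly nonzero modules $\Tor_j^R(L,\bar R)$ are $L/pL$ for $j=0$, and $L[p]$ for $j=1$. Change of rings therefore gives an exact sequence
\[
\Tor_{i-1}^{\bar R}(L[p],\kappa(\frakp))\to\Tor_i^R(L,\kappa(\frakp))\to\Tor_i^{\bar R}(L/pL,\kappa(\frakp))\,.
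\]
Both $L[p]$ and $L/pL$ are modules over $\calD_\ZZ(R)/p\calD_\ZZ(R)=\calD_{\FF_p}(\bar R)$. By Lemma~\ref{lem:fibers}, it is enough to show that
\[
\codim_{\bar R}L/pL\ \ge\ w\qquad\text{ and }\qquad\codim_{\bar R}L[p]\ \ge\ w-1\,.
\]
The long exact sequence for multiplication by $p$ on $R$ exhibits $L/pL$ as a submodule of $H^q_I(\bar R)$, and $L[p]$ as a quotient of $H^{q-1}_I(\bar R)$. Thus (3) gives the first inequality, and also the second when $q>k$. When $q=k$, one has
\[
\codim_{\bar R}L[p]\ \ge\ \codim_RL-1\ \ge\ d\ =\ w-1\,.\qedhere
\]
\end{proof}

\begin{remark}
The first condition in Theorem~\ref{thm:criterion}(3) is not a consequence of the others. For $I=pR$ and $k=d=1$, the conditions over the prime fields hold, but $H^1_{(p)}(\ZZ_{(p)})\neq0$.
\end{remark}

The following form of the theorem is convenient for applications. If $\frakp$ is a prime of $R=\ZZ[x_1,\dots,x_n]$, and $\FF$ is the prime field of $\kappa(\frakp)$, let $f(\frakp)$ denote the height of $\frakp(R\otimes\FF)$.

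\begin{corollary}
\label{cor:local}
Let $I$ be a proper ideal of $R=\ZZ[x_1,\dots,x_n]$. For each $R$-algebra $A$ with $\dim A\le d$, one has
\[
\cd_A(IA)\ \le\ \max_{\frakp\supseteq I}\Big\{\cd_{R_\frakp}(IR_\frakp)-\max\{0,\ f(\frakp)-d\}\Big\}\,.
\]
\end{corollary}

\begin{proof}
Let $k$ exceed the right hand side; we check Theorem~\ref{thm:criterion}(3). If $\height\frakp\le d$, then $f(\frakp)\le d$, so $H^k_I(R)_\frakp=0$. Hence $\codim H^k_I(R)>d$. Let $\FF$ be a prime field such that $I(R\otimes\FF)$ is proper. The local ring of $R\otimes\FF$ at $\frakp(R\otimes\FF)$ is an $R_\frakp$-algebra of dimension $f(\frakp)$, so $b_{I(R\otimes\FF)}(d)<k$. Now use \eqref{eq:b}.
\end{proof}

\section{The vanishing theorem}
\label{sec:vanishing}

Fix $m,n,t$ with $1\le t\le\min\{m,n\}$, and let $X$ be an $m\times n$ matrix of indeterminates. For $0\le s<t$, set
\[
N_s\ =\ (m-s)(n-s)\qquad\text{ and }\qquad c_s\ =\ N_s-(t-s)^2+1\,.
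\]
Over a field, $N_s$ is the height of $I_{s+1}(X)$. Note that $c_{t-1}=N_{t-1}=h$, and that
\[
c_s\ =\ c_0-s(m+n-2t)\,,\qquad\phi(d)\ =\ \max_{0\le s<t}\big\{c_s-\max\{0,\ N_s-d\}\big\}\,.
\]
In particular, the $c_s$ are strictly decreasing unless $t=m=n$.

By \cite[Corollary~2.2]{Bruns}, the ideal of size $t$ minors of an $m\times n$ matrix, over any ring, has the same radical as an ideal with $mn-t^2+1$ generators. We need a local version.

\begin{lemma}
\label{lem:rank}
Let $M$ be an $m\times n$ matrix over a local ring $B$, whose image over the residue field has rank $s<t$. Then there is an $(m-s)\times(n-s)$ matrix $M'$ over $B$ with $I_u(M)=I_{u-s}(M')$ for each $u>s$. Consequently, $\cd_B(I_t(M))\le c_s$.
\end{lemma}

\begin{proof}
Some size $s$ minor of $M$ is a unit. Row and column operations then bring $M$ to block diagonal form, with blocks an identity matrix of size $s$ and a matrix $M'$. These operations preserve ideals of minors. Bruns's bound for $I_{t-s}(M')$ is $c_s$.
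\end{proof}

The first assertion below is Theorem~\ref{thm:main}(1). The second uses \cite[Theorem~1.2(2)]{LSW}, which states that $H^q_{I_t(X)}(\ZZ[X])$ is a $\QQ$-vector space for $q\neq h$.

\begin{theorem}
\label{thm:vanish}
Let $M$ be an $m\times n$ matrix over a ring $A$, let $\fraka=I_t(M)$, and let $d\ge0$.
\begin{enumerate}[\quad\rm(1)]
\item If $\dim A\le d$, then $\cd_A(\fraka)\le\phi(d)$.
\item For each $k>h$, the natural map $H^k_\fraka(A)\to H^k_\fraka(A_\QQ)$ is an isomorphism.
\item Suppose that $\dim A_\QQ\le d$, or that the entries of $M$ generate an algebra of dimension at most $d$ over some subfield of $A_\QQ$. Then $\cd_A(\fraka)\le\max\{h,\phi(d)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $R=\ZZ[X]$ and $I=I_t(X)$, and make $A$ an $R$-algebra by sending $X$ to $M$.

Let $\frakp$ be a prime containing $I$, and let $s<t$ be the rank of $X$ over $\kappa(\frakp)$. Then $\frakp$ contains $I_{s+1}(X)$, so $f(\frakp)\ge N_s$. By Lemma~\ref{lem:rank},
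\[
\cd_{R_\frakp}(IR_\frakp)-\max\{0,\ f(\frakp)-d\}\ \le\ c_s-\max\{0,\ N_s-d\}\ \le\ \phi(d)\,.
\]
Corollary~\ref{cor:local} now gives (1).

The cohomology modules of $\tau_{>h}K$ are $\QQ$-vector spaces, so multiplication by a nonzero integer is a quasi-isomorphism of this complex. By \eqref{eq:trunc}, it is bijective on $H^k_\fraka(A)$ for $k>h$. This proves (2).

For (3), apply (1) to $A_\QQ$ or to the given subalgebra. Either way, $\cd_{A_\QQ}(\fraka A_\QQ)\le\phi(d)$, and the claim follows from (2).
\end{proof}

\begin{remark}
If $d\le h+3$, then the term of $\phi(d)$ with $s=t-1$ is at most $h$, and each other term is at most $d-3$. This is the implication displayed in the introduction. It is sharp when $t\ge2$ and $(m,n)\neq(t,t)$, since then $N_{t-2}=c_{t-2}+3\ge h+4$, and so $\phi(h+4)=h+1$.
\end{remark}

\section{Matrices that attain the bound}
\label{sec:sharp}

We keep the notation of Section~\ref{sec:vanishing}. Until the proof of Theorem~\ref{thm:main}(2), assume that $t\ge2$ and $(m,n)\neq(t,t)$; after transposing, assume also that $m\ge n$. Set
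\[
R=\QQ[X]\,,\qquad I=I_t(X)\,,\qquad\frakn=I_1(X)\,,\qquad E=H^{mn}_\frakn(R)\,.
\]
By \cite{Lyubeznik:Invent}, one has $H^i_\frakn(H^{mn-j}_I(R))\cong E^{\lambda_{ij}}$ for integers $\lambda_{ij}\ge0$, and these do not change when $\QQ$ is extended to $\CC$. L\H{o}rincz and Raicu \cite[Theorems~1.3 and~1.5]{LR} prove that the generating function $\sum\lambda_{ij}y^iz^j$ equals
\begin{align*}
&\sum_{s=0}^{t-1}y^{s^2+s(m-n)}\binom{n}{s}_{y^2}z^{mn-c_s}\binom{n-1-s}{t-1-s}_{z^2}&&\text{ if }m>n\,,\\
&\sum_{s=0}^{t-1}y^{s^2+2s}\binom{n-1}{s}_{y^2}z^{mn-c_s}\binom{n-2-s}{t-1-s}_{z^2}&&\text{ if }m=n>t\,.
\end{align*}
Here $\binom{a}{b}_{y^2}$ is a Gaussian binomial coefficient, a polynomial in $y$ of degree $2b(a-b)$ with nonnegative coefficients and constant term $1$. In both cases, the summand indexed by $s$ has degree $s(m+n-s)=mn-N_s$ in $y$. Hence
\begin{equation}
\label{eq:LR}
H^{mn-N_s}_\frakn\big(H^{c_s}_I(R)\big)\ \neq\ 0\qquad\text{ for }\ 0\le s<t\,.
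\end{equation}

\begin{theorem}
\label{thm:decomposition}
Let $0\le s\le t-2$. There exist integers $\mu_i\ge0$, almost all zero and depending only on $m,n,t,s$, with the following properties:
\begin{enumerate}[\quad\rm(1)]
\item The least $i$ with $\mu_i\neq0$ is $(t-s)^2-1$.
\item Let $M$ be an $m\times n$ matrix over a ring $A$, and set $\fraka=I_t(M)$ and $\frakb=I_1(M)$. If $I_{s+1}(M)$ and $\frakb$ have the same radical, then
\[
H^k_\fraka(A)\ \cong\ \bigoplus_iH^{k+i}_\frakb(A_\QQ)^{\mu_i}\qquad\text{ for each }\ k>c_{s+1}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ and $K_\frakn$ be the \v Cech complexes over $R$ on the size $t$ minors and on the entries of $X$, respectively. Set
\[
C\ =\ \tau_{>c_{s+1}}K\qquad\text{ and }\qquad C'\ =\ K_\frakn\otimes_RC\,.
\]
These are bounded complexes of $\calD$-modules, and there is a spectral sequence
\begin{equation}
\label{eq:ss2}
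H^j_\frakn(H^q_I(R))\ \Longrightarrow\ H^{j+q}(C')\,,\qquad\text{ where }\ q>c_{s+1}\,,
\end{equation}
with differentials from $(j,q)$ to $(j+r,q-r+1)$ for $r\ge2$. Its terms are Artinian, so the cohomology of $C'$ is Artinian as well. By Lemma~\ref{lem:torsion}, we may define integers $\mu_i$ by
\[
H^{mn-i}(C')\ \cong\ E^{\mu_i}\,.
\]

Suppose that $q>c_{s+1}$ and $H^q_I(R)\neq0$. Then $q\le c_0$; let $u$ be the largest index with $q\le c_u$, so that $u\le s$. By Lemma~\ref{lem:rank}, the matrix $X$ has rank at most $u$ at each prime in the support of $H^q_I(R)$, i.e.,
\begin{equation}
\label{eq:support}
\Supp H^q_I(R)\ \subseteq\ V(I_{u+1}(X))\ \subseteq\ V(I_{s+1}(X))\,.
\end{equation}
As $V(I_{u+1}(X))$ has dimension $mn-N_u$, a nonzero term of \eqref{eq:ss2} in position $(j,q)$ satisfies
\[
j+q\ \le\ mn-N_u+c_u\ =\ mn-(t-u)^2+1\,.
\]
Set $e=mn-(t-s)^2+1$. It follows that all terms with $j+q>e$ vanish. Moreover, a nonzero term with $q>c_s$ has $u<s$, and thus has $j+q\le e-5$. The term in position $(mn-N_s,c_s)$ is nonzero by \eqref{eq:LR}, and has $j+q=e$. Differentials leaving it end at terms with $j+q=e+1$. Those entering it start at terms with $q>c_s$ and $j+q=e-1$. All of these are zero, so $H^e(C')$ is the highest nonzero cohomology module of $C'$. This proves (1).

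For (2), since $c_{s+1}\ge h$, Theorem~\ref{thm:vanish}(2) allows us to assume that $A=A_\QQ$. Make $A$ an $R$-algebra by sending $X$ to $M$. By \eqref{eq:support}, the cohomology of $C\Lotimes_RA$ is supported in $V(I_{s+1}(M))=V(\frakb)$. This complex therefore becomes exact upon inverting any entry of $M$, so the natural map
\[
C'\Lotimes_RA\ =\ K_\frakn\otimes_R(C\Lotimes_RA)\to C\Lotimes_RA
\]
is a quasi-isomorphism. A bounded complex with injective cohomology is quasi-isomorphic to the direct sum of its shifted cohomology modules, and $E[-mn]$ is quasi-isomorphic to~$K_\frakn$. Thus $C'\simeq\bigoplus_iK_\frakn[i]^{\mu_i}$ in the derived category of $R$, and hence
\[
C\Lotimes_RA\ \simeq\ \bigoplus_i(K_\frakn\otimes_RA)[i]^{\mu_i}\,.
\]
Take cohomology in degree $k$, and use \eqref{eq:trunc}.
\end{proof}

When $s=0$, there is no condition on $M$, and the multiplicities are explicit. The case $k=mn-t^2+1$ of the following is the isomorphism on which \cite[Theorem~5.1]{LSW} is based.

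\begin{corollary}
\label{cor:explicit}
Let $M$ be any $m\times n$ matrix over a ring $A$, and set $\fraka=I_t(M)$ and $\frakb=I_1(M)$. For each $k>c_1$, one has
\[
H^k_\fraka(A)\ \cong\ \bigoplus_\nu H^{k+t^2-1+2|\nu|}_\frakb(A_\QQ)\,,
\]
where $\nu$ runs over the partitions contained in a $(t-1)\times(n-t)$ rectangle. In particular,
\[
\cd_A(\fraka)\ =\ \cd_{A_\QQ}(\frakb A_\QQ)-t^2+1
\]
whenever one of the two sides exceeds $c_1$.
\end{corollary}

\begin{proof}
For $s=0$, the complex $C$ above has $\frakn$-torsion cohomology, so $C'\simeq C$. Thus $\mu_i$ is the multiplicity of $E$ in $H^{mn-i}_I(R)$ if $mn-i>c_1$, and is zero otherwise. By Raicu and Weyman~\cite{RW1}, see also \cite[Theorem~1.1]{LR}, the multiplicity of $E$ as a $\calD$-module composition factor of $H^q_I(R)$ is the coefficient of $z^q$ in
\[
z^{(n-t+1)^2+n(m-n)}\binom{n-1}{t-1}_{z^2}\ =\ \sum_\nu z^{c_0-2|\nu|}\,.
\]
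This accounts for the partitions with $c_0-2|\nu|>c_1$. For the others, $k+t^2-1+2|\nu|>mn$, and the summand is zero since $\frakb$ has $mn$ generators.
\end{proof}

\begin{example}
Let $M$ be a matrix of linear forms over a field of characteristic zero, whose entries span a vector space of dimension $e\ge(m-1)(n-1)+2t$. Then $\frakb$ has cohomological dimension $e$, and the corollary shows that $I_t(M)$ has cohomological dimension exactly $e-t^2+1$. This value was found earlier for rational normal scrolls of dimension at least three \cite{BCMM}, and for certain matrices of variables and zeros \cite{BCMM,BM}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In view of part (1), it suffices to show that $\cd_A(\fraka)\ge\phi(d)$. If $t=1$, or $t=m=n$, or $d\le h$, then $\phi(d)=\min\{d,h\}=\height\fraka$, and we are done. Exclude these cases, and let $u$ be the least index with $N_u<d$. Then
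\[
\phi(d)\ =\ \begin{cases}c_0&\text{ if }u=0\,,\\ \max\{c_u,\ d-(t-u+1)^2+1\}&\text{ if }u>0\,.\end{cases}
\]
Note that if $u>0$, then $I_u(M)$ has height $d$, and so is $\frakm$-primary.

We first show that $\cd_A(\fraka)\ge c_u$. If $u=t-1$, then $c_u=\height\fraka$. Otherwise, choose a minimal prime $\frakq$ of $I_{u+1}(M)$ that has height $N_u$. Since $\frakq\neq\frakm$, the matrix $M$ has rank exactly $u$ over $\kappa(\frakq)$. Lemma~\ref{lem:rank} gives an $(m-u)\times(n-u)$ matrix $M'$ over $A_\frakq$ such that $\fraka A_\frakq=I_{t-u}(M')$, and such that $I_1(M')$ is $\frakq A_\frakq$-primary. Apply Theorem~\ref{thm:decomposition}, with $s=0$, to the size $t-u$ minors of $M'$. The range of validity is $k>c_{u+1}$, so $H^{c_u}_\fraka(A_\frakq)$ has a direct summand
\[
H^{c_u+(t-u)^2-1}_{\frakq}(A_\frakq)\ =\ H^{N_u}_{\frakq}(A_\frakq)\ \neq\ 0\,.
\]

It remains to consider the case where $u>0$ and $k=d-(t-u+1)^2+1$ exceeds $c_u$. Both $I_u(M)$ and $I_1(M)$ are $\frakm$-primary, so Theorem~\ref{thm:decomposition} applies with $s=u-1$. It shows that $H^k_\fraka(A)$ has the nonzero module $H^d_\frakm(A)$ as a direct summand.
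\end{proof}

\begin{example}
\label{ex:general}
Let $M$ be a matrix of general linear forms in $A=\QQ[y_1,\dots,y_d]$. If $d\le mn$, a general linear subspace of dimension $d$ meets the cone $V(I_{s+1}(X))$ in dimension $\max\{0,d-N_s\}$. If $d>mn$, the entries of $M$ are linearly independent. In either case, $I_{s+1}(M)$ has height $\min\{d,N_s\}$. Applying Theorem~\ref{thm:main}(1) to $A$, and Theorem~\ref{thm:main}(2) to its localization at the origin, we obtain $\cd_A(I_t(M))=\phi(d)$. For $d\ge mn$, this is the computation of Bruns and Schw\"anzl~\cite{BS}.
\end{example}

\section{Pfaffians of alternating matrices}
\label{sec:alt}

Let $t$ be even, with $2\le t\le n$. For an $n\times n$ alternating matrix $M$, let $\Pf_t(M)$ be the ideal generated by the Pfaffians of its size $t$ principal submatrices. A prime contains $\Pf_t(M)$ precisely if $M$ has rank less than $t$ over its residue field.

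Let $X$ be an $n\times n$ alternating matrix of indeterminates. Over a field, $\Pf_t(X)$ has height $h=\binom{n-t+2}{2}$, and over $\QQ$ its cohomological dimension is $\binom n2-\binom t2+1$; see \cite{Barile,RW2} and \cite[Section~6]{LSW}. By \cite[Theorem~6.2]{LSW}, the modules $H^q_{\Pf_t(X)}(\ZZ[X])$ are $\QQ$-vector spaces for $q\neq h$, so the cohomological dimension over $\ZZ$ is the same as over $\QQ$. By base change,
\begin{equation}
\label{eq:pf}
\cd_A(\Pf_t(M))\ \le\ \binom n2-\binom t2+1\qquad\text{ for each ring }A\,.
\end{equation}
The next theorem contains the vanishing for $\dim A<\binom n2$ proved in \cite[Theorem~6.3]{LSW}.

\begin{theorem}
\label{thm:alt}
Let $M$ be an $n\times n$ alternating matrix over a ring $A$, and let $\fraka=\Pf_t(M)$. For $d\ge0$, set
\[
\psi(d)\ =\ \max_{\substack{0\le s<t\\ s\text{ even}}}\left\{\min\left\{d,\binom{n-s}{2}\right\}-\binom{t-s}{2}+1\right\}\,.
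\]
\begin{enumerate}[\quad\rm(1)]
\item If $\dim A\le d$, then $\cd_A(\fraka)\le\psi(d)$.
\item If $\dim A_\QQ\le d$, then $\cd_A(\fraka)\le\max\{h,\psi(d)\}$.
\item For each $d$, equality holds in {\rm(1)} for some $M$ over a regular local ring containing $\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\frakp$ be a prime of $R=\ZZ[X]$ containing $\Pf_t(X)$, and let $s$ be the rank of $X$ over $\kappa(\frakp)$; it is even, and less than $t$. An alternating or symmetric matrix of rank $s$ over a field has an invertible principal submatrix of size $s$. Hence, over $R_\frakp$, the matrix $X$ is congruent to a block diagonal matrix $U\oplus M'$, where $U$ is invertible of size $s$, and $M'$ is alternating of size $n-s$. Comparing ranks over residue fields shows that $\Pf_t(X)R_\frakp$ and $\Pf_{t-s}(M')$ have the same radical. By \eqref{eq:pf},
\[
\cd_{R_\frakp}(\Pf_t(X)R_\frakp)\ \le\ \binom{n-s}{2}-\binom{t-s}{2}+1\,.
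\]
Since $\frakp$ contains $\Pf_{s+2}(X)$, one has $f(\frakp)\ge\binom{n-s}{2}$. Corollary~\ref{cor:local} gives (1). As in Theorem~\ref{thm:vanish}, formula \eqref{eq:trunc} shows that $H^k_\fraka(A)\cong H^k_\fraka(A_\QQ)$ for $k>h$, and (2) follows.

For (3), choose $s$ that attains the maximum. Let $Y$ be an alternating matrix of indeterminates of size $n-s$, and set $J=\Pf_{t-s}(Y)\subset\QQ[Y]$. The homogeneous maximal ideal has height $\binom{n-s}{2}$, and localizing there does not change the cohomological dimension of the homogeneous ideal $J$. Thus $b_J(d)\ge\psi(d)$. Theorem~\ref{thm:field} provides a regular local $\QQ[Y]$-algebra $A$ with $\dim A\le d$ and $\cd_A(JA)\ge\psi(d)$. Take $M$ to be the block sum of the image of $Y$ with an invertible alternating matrix of size $s$ over $\QQ$. Then $\Pf_t(M)$ and $JA$ have the same radical.
\end{proof}

\section{Minors of symmetric matrices}
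\label{sec:sym}

Let $X$ be an $n\times n$ symmetric matrix of indeterminates, and let $1\le t\le n$. Over a field, $I_t(X)$ has height $h=\binom{n-t+2}{2}$. Over $\QQ$, its cohomological dimension is
\[
\gamma(n,t)\ =\ \begin{cases}\binom{n+1}{2}-\binom{t+1}{2}+1&\text{ for $t$ odd, by \cite[Theorem~6.3]{Barile}},\\[2pt] \binom n2-\binom t2+1&\text{ for $t$ even, by \cite[(1.6)]{RW2}}.\end{cases}
\]
The modules $H^q_{I_t(X)}(\ZZ[X])$ are $\QQ$-vector spaces for $q\neq h$ by \cite[Theorem~7.1]{LSW}. As before, it follows that $\cd_A(I_t(M))\le\gamma(n,t)$ for each $n\times n$ symmetric matrix $M$ over any ring $A$.

\begin{theorem}
\label{thm:sym}
Let $M$ be an $n\times n$ symmetric matrix over a ring $A$, and let $\fraka=I_t(M)$. For $d\ge0$, set
\[
\sigma(d)\ =\ \max_{\substack{0\le s<t\\ t-s\text{ odd}}}\left\{\min\left\{d,\binom{n-s+1}{2}\right\}-\binom{t-s+1}{2}+1\right\}\,.
\]
\begin{enumerate}[\quad\rm(1)]
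\item If $\dim A\le d$, then $\cd_A(\fraka)\le\sigma(d)$.
\item If $\dim A_\QQ\le d$, then $\cd_A(\fraka)\le\max\{h,\sigma(d)\}$.
\item For each $d$, equality holds in {\rm(1)} for some $M$ over a regular local ring containing $\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le s<t$, set
\[
a_s\ =\ \gamma(n-s,t-s)-\max\left\{0,\ \binom{n-s+1}{2}-d\right\}\,.
\]
If $t-s$ is even, then $\gamma(n-s,t-s)=\gamma(n-s-1,t-s-1)$, and hence $a_s\le a_{s+1}$. The maximum of all the $a_s$ is thus attained with $t-s$ odd, and it equals $\sigma(d)$.

Let $\frakp$ be a prime of $R=\ZZ[X]$ at which $X$ has rank $s<t$. Over $R_\frakp$, the matrix $X$ is congruent to $U\oplus M'$, with $U$ invertible of size $s$ and $M'$ symmetric of size $n-s$. Hence $I_t(X)R_\frakp=I_{t-s}(M')$ has cohomological dimension at most $\gamma(n-s,t-s)$. Also, $\frakp$ contains $I_{s+1}(X)$, so $f(\frakp)\ge\binom{n-s+1}{2}$. Corollary~\ref{cor:local} gives (1), and (2) follows using \eqref{eq:trunc}.

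For (3), choose $s$ with $a_s=\sigma(d)$. Let $Y$ be a symmetric matrix of indeterminates of size $n-s$, and set $J=I_{t-s}(Y)\subset\QQ[Y]$. The homogeneous maximal ideal shows that $b_J(d)\ge a_s$. Take $A$ from Theorem~\ref{thm:field}, and take $M$ to be the block sum of the image of $Y$ with the identity matrix of size $s$.
\end{proof}

\begin{remark}
For $t$ even, \cite[Remark~7.5]{LSW} shows that the condition $\dim A<\binom{n+1}{2}$ need not lower the cohomological dimension. Theorem~\ref{thm:sym} identifies the correct threshold: if $t$ is even and $t<n$, then $\sigma(d)<\gamma(n,t)$ precisely when $d<\binom n2$. Thus
\[
H^{\binom n2-\binom t2+1}_{I_t(M)}(A)\ =\ 0\qquad\text{ whenever }\ \dim A<\binom n2\,,
\]
and this fails in dimension $\binom n2$.
\end{remark}

\section{A question on arithmetic rank}
\label{sec:ara}

Theorem~\ref{thm:main} suggests a stronger form of \cite[Question~8.1]{LSW}, which we leave open.

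\begin{question}
Let $M$ be an $m\times n$ matrix over a polynomial ring in $d\ge1$ variables over a field. Does $I_t(M)$ have arithmetic rank at most $\phi(d)$?
\end{question}

The answer is yes for $d\ge mn$ by \cite{Bruns}, and for $d\le h$ by Eisenbud and Evans~\cite{EE}. Results for special matrices are in \cite{BCMM,BM}. By Example~\ref{ex:general}, no smaller bound is possible.

\end{document}
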